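\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\cS{\mathcal S}

\begin{document}

\title[Borel isomorphism with stable and unstable sets]{Borel isomorphism of Markov shifts and Smale spaces with their stable and unstable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Borel conjugacies which preserve stable and unstable sets. Mixing Smale spaces, including transitive Anosov diffeomorphisms and mixing shifts of finite type, are classified up to such conjugacy by their zeta functions, with no exceptional set. For arbitrary irreducible Markov shifts, we show that such a conjugacy of the recurrent free parts, respecting Baire category, exists exactly when the shifts are almost isomorphic. With no category assumption, strong positive recurrence is an invariant, and SPR shifts are classified by entropy and period.
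\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Theorem \ref{known}. Boyle, Buzzi and G\'omez \cite{BBG14} proved it for strongly positively recurrent (SPR) shifts, and the general case follows from two papers of Hochman \cite{H13,H19}. The free part of a system is its set of nonperiodic points. Other terms are defined in Section \ref{sec:def}.

\begin{theorem}\cite{BBG14,H13,H19}\label{known}
The free parts of two mixing Markov shifts of finite positive entropy are Borel isomorphic if and only if the entropies are equal and either both shifts or neither has a measure of maximal entropy.
\end{theorem}

Hochman asked whether such isomorphisms can be continuous, for shifts of finite type (SFTs). Salo \cite{Salo} showed that they can be only when the SFTs themselves are topologically conjugate. So it is natural to ask how much of the hyperbolic dynamics a Borel isomorphism can retain. Theorem \ref{known} sees very little of it: it distinguishes neither SPR from positive recurrence, nor null recurrence from transience.

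We consider the basic hyperbolic structure, the partitions into stable and unstable sets. Call a Borel conjugacy $\phi$ {\it hyperbolic} if two points are forward asymptotic exactly when their images are, and likewise for backward asymptotic points. Measure-preserving isomorphisms of this kind were studied by Schmidt \cite{Schmidt}. Here there is no reference measure.

For a Markov shift $X$, let $R(X)$ be the set of recurrent nonperiodic points. Its complement in the free part is weakly wandering, hence negligible in the sense of Shelah and Weiss \cite{SW}. Let $\Tr(X)\subset R(X)$ be the set of doubly transitive points. Our first result applies to all irreducible Markov shifts, whatever their entropy or recurrence type.

\begin{theorem}\label{main}
For irreducible Markov shifts $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are almost isomorphic in the sense of \cite{BBG06}.
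\item There is a hyperbolic conjugacy $R(X)\to R(Y)$ which restricts to a homeomorphism $\Tr(X)\to\Tr(Y)$.
\item There is a hyperbolic conjugacy between invariant comeager Borel subsets of $X$ and $Y$ which preserves meager sets.
\end{enumerate}
\end{theorem}

Thus almost isomorphism, which was a tool in \cite{BBG14}, is itself a notion of Borel isomorphism. The stable and unstable sets are essential in (3): by a theorem of Keane, all nontrivial full shifts are isomorphic modulo meager sets (see \cite{Weiss}).

We do not know whether the condition on meager sets can always be dropped from (3). Without it we still obtain the following invariants.

\begin{theorem}\label{invariants}
Suppose there is a hyperbolic conjugacy between invariant comeager Borel subsets of irreducible Markov shifts $X$ and $Y$. Then $X$ and $Y$ have the same entropy and period. If the entropy is finite, they are both transient, both null recurrent or both positive recurrent, and one is SPR if and only if the other is.
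\end{theorem}

This suffices in the SPR case. The next theorem strengthens the classification in \cite{BBG14}, and shows that for the stronger conclusion the SPR hypothesis is necessary.

\begin{theorem}\label{spr}
Let $X$ and $Y$ be irreducible Markov shifts, with $X$ SPR. Then $R(X)$ and $R(Y)$ are hyperbolically conjugate if and only if $Y$ is SPR and has the same entropy and period as $X$.
\end{theorem}

For compact hyperbolic systems no point needs to be discarded.

\begin{theorem}\label{smale}
Two infinite mixing Smale spaces are hyperbolically conjugate if and only if they have the same number of periodic points of every period.
\end{theorem}

In particular, two transitive Anosov diffeomorphisms with the same zeta function are conjugate by a Borel bijection of the manifolds which carries every stable manifold onto a stable manifold and every unstable manifold onto an unstable manifold. This applies, for instance, to any two hyperbolic toral automorphisms with the same characteristic polynomial.

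The proofs do not use Hochman's theorems. From \cite{BBG14} we take the plan of starting with an almost isomorphism and making room for the remaining points by shifting along infinitely many copies of them. In general these points have full entropy, so the copies cannot come from the Krieger Embedding Theorem. We obtain them instead by flagging a recurring word. The converse rests on an automatic continuity statement (Lemma \ref{baire}): a hyperbolic conjugacy is, on a comeager set, a substitution on return words.

At the end of the paper we record the version of Theorem \ref{smale} in which entropy is the only invariant.

\section{Definitions and background}\label{sec:def}

Let $T$ be a homeomorphism of a Polish space $X$ with a given metric. Write $x\sim_s y$ if $d(T^nx,T^ny)\to0$ as $n\to+\infty$, and $x\sim_u y$ if this holds as $n\to-\infty$. The equivalence classes are the {\bf stable} and {\bf unstable sets}. Two points are {\bf homoclinic} if both relations hold. A {\bf hyperbolic conjugacy} is an equivariant Borel bijection $\phi$ between invariant Borel sets such that
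\[
x\sim_s y\iff\phi x\sim_s\phi y,\qquad x\sim_u y\iff\phi x\sim_u\phi y .
\]

A point $x$ is {\bf recurrent} if it lies in both of its limit sets $\alpha(x)$ and $\omega(x)$. It is {\bf doubly transitive} if both limit sets equal $X$. A Borel set is {\bf wandering} if its iterates are disjoint, and {\bf weakly wandering} if it is covered by countably many wandering sets. The nonrecurrent points form a weakly wandering set. We define $R(X)$ and $\Tr(X)$ as in the Introduction.

From now on a {\bf Markov shift} is the edge shift of a countable, strongly connected directed graph which is not a single cycle. A {\bf word} is a finite path. Here $x\sim_s y$ means that $x_n=y_n$ for all large $n$. Fix a vertex, and let $u_n$ and $f_n$ count the loops and the first return loops of length $n$ there. The entropy is $\log\lambda=\limsup\frac1n\log u_n$, and the period is $\gcd\{n:u_n>0\}$. If $\lambda<\infty$, the shift is
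\begin{itemize}
\item {\bf recurrent} if $\sum u_n\lambda^{-n}=\infty$, and {\bf transient} otherwise;
\item {\bf positive recurrent} if $\limsup u_n\lambda^{-n}>0$, and {\bf null recurrent} if it is recurrent but not positive recurrent;
\item {\bf SPR} if $\limsup f_n^{1/n}<\lambda$.
\end{itemize}
These properties do not depend on the vertex and are unchanged by passing to a higher block presentation. Irreducible SFTs are SPR, and SPR shifts are positive recurrent. A positive recurrent shift has an ergodic Parry measure, which gives each loop of length $n$ at a vertex $b$ the mass $c_b\lambda^{-n}$, with $c_b>0$. See \cite{BBG06,Kitchens}.

Given a word $W$ with a marked position, a {\bf cut} of $x$ is the location of the mark in an occurrence of $W$ in $x$. Let $X_W$ be the set of points whose cuts are unbounded above and below. The segments between consecutive cuts are the {\bf return words}. In a suitable higher block presentation the cuts are the visits to one vertex, and the return words are its first return loops. Hence $X_W$ is the image, under an injective one-block code, of the Markov shift whose graph has one simple loop for each return word, all based at one vertex. When $W$ is a single edge $a$, we mark its beginning, so that return words begin with $a$.

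Following \cite{BBG06}, a word $W$ of $X$ is {\bf magic} for a one-block code $\pi:Z\to X$ if
\begin{enumerate}
\item[(a)] every point of $X_W$ has a preimage, and
\item[(b)] there is an integer $I$ such that, whenever $\pi z$ reads $WCW$ from time $0$, the word $C$ determines $z$ on $[I,I+|W|+|C|)$.
\end{enumerate}
Markov shifts $X$ and $Y$ are {\bf almost isomorphic} if some Markov shift has injective one-block codes to $X$ and to $Y$, each with a magic word. By \cite{BBG06}, SPR shifts of equal entropy and period are almost isomorphic. This extends the theorem of Adler and Marcus \cite{AM} on SFTs.

We will build conjugacies from pieces of the following kind. The {\bf class} of $x\in R(X)$ is the set of points of $R(X)$ with the same orbit closure as $x$. For shifts, this means the same language. The set $\Tr(X)$ is one class. Two points of $R(X)$ related by $\sim_s$ or $\sim_u$ share a limit set, so they lie in the same class.

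\begin{definition}
A {\bf tame embedding} is an equivariant Borel injection, from a Borel union of classes in $R(X)$ into $R(Y)$, which maps each class onto a class by a homeomorphism that is a hyperbolic conjugacy.
\end{definition}

A tame embedding is a hyperbolic conjugacy onto its image. Compositions and inverses of tame embeddings are tame. So are countable unions of tame embeddings with disjoint domains and disjoint images. The sets in the usual proof of the Cantor--Bernstein Theorem are then Borel unions of classes. Therefore tame embeddings in both directions yield a tame bijection, which on each class agrees with the first embedding or with the inverse of the second.

\begin{lemma}\label{classes}
Let $\mathcal C$ be the class of $x\in R(X)$, and let $e:\mathcal C\to Y$ be continuous and equivariant. Suppose $d$ is a continuous equivariant map into $X$, defined on all recurrent points with the same orbit closure as $e(x)$, and that $d(e(x))=x$. Then $e$ is a homeomorphism of $\mathcal C$ onto a class, with inverse $d$.
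\end{lemma}

\begin{proof}
Continuous equivariant maps preserve recurrence, and they preserve the relation of lying in each other's orbit closure. The point $e(x)$ is not periodic, because $d(e(x))=x$. So $e$ maps $\mathcal C$ into the class $\mathcal C'$ of $e(x)$, and $d$ maps $\mathcal C'$ into $\mathcal C$. Each of the two compositions is continuous and is the identity on a dense orbit.
\end{proof}

\section{Embedding a Markov shift into the points which see a word}

In this section we prove the implication (1)$\Rightarrow$(2) of Theorem \ref{main}. Let $R_W(X)$ be the set of points of $R(X)$ which contain the word $W$.

\begin{theorem}\label{absorb}
Let $D$ be a Borel union of classes with $R_W(X)\subset D\subset R(X)$. Then there is a tame bijection $R(X)\to D$ which is the identity on $\Tr(X)$.
\end{theorem}

\begin{lemma}\label{rooms}
Let $A=R(X)\setminus R_W(X)$. There are tame embeddings $e_1,e_2,\dots$ of $A$ into $R_W(X)\setminus\Tr(X)$ with pairwise disjoint images.
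\end{lemma}

We first draw the consequences, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{absorb}]
Use $e_1$ on $A$, use $e_{j+1}\circ e_j^{-1}$ on $e_j(A)$, and use the identity elsewhere. This is a tame embedding of $R(X)$ into $R_W(X)\subset D$ which fixes $\Tr(X)$. Apply the Cantor--Bernstein argument to it and to the inclusion of $D$ in $R(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1)$\Rightarrow$(2)]
Let $\pi:Z\to X$ be an injective one-block code with magic word $W$. By (a) and (b), $\pi^{-1}$ is defined and continuous on $X_W$, and it preserves $\sim_s$ and $\sim_u$ there. By Lemma \ref{classes}, $\pi^{-1}$ is a tame bijection from $R_W(X)$ onto
\[
D=\{z\in R(Z):\pi z\text{ contains }W\}.
\]
The set $D$ contains $R_U(Z)$ for any word $U$ which codes to $W$. Since $\pi(Z)$ is dense, $\pi$ maps $\Tr(Z)$ into, and hence onto, the class $\Tr(X)$.

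Applying Theorem \ref{absorb} in $X$ and in $Z$ gives a tame bijection $R(X)\to R(Z)$ which carries $\Tr(X)$ onto $\Tr(Z)$. Do the same for $Y$ and compose.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rooms}]
Pass to a higher block presentation in which $W$ is a single edge $a$. The graph is not a cycle, so there are two distinct return words $\gamma_0,\gamma_1$. Fix a finite set $\cS$ of return words which contains both of them and whose lengths have the period as their g.c.d. Let $L$ be the largest length of a word in $\cS$.

For each vertex $v$, choose a shortest path $P_v$ from $v$ to the initial vertex of $a$, and a shortest path $Q_v$ from the terminal vertex of $a$ to $v$. Neither path uses $a$. Call a loop $w$ at $v$ {\it long} if, for $i=0$ and $i=1$, there is a loop of length $|w|$ of the form
\[
F^w_i=P_v\,\gamma_i\,\rho_i\,a\,Q_v ,
\]
where $\rho_i$ is a concatenation of words from $\cS$. All loops at $v$ of sufficiently large length are long. For each long $w$, fix two such loops and call them {\it flags}. Fix also an injection $(j,w)\mapsto N(j,w)$ into the positive integers.

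Let $x\in A$ and $j\ge1$. Since $x$ is recurrent, it contains a long loop $w$. Put $N=N(j,w)$. Again by recurrence, $x$ contains a word $u$ with $N+1$ designated occurrences of $w$, separated from one another by at least $L$ symbols. No right half of $x$ is periodic, so $u$ extends to the right in $x$ to a word $\tau$ with no period $\le|u|+L$. We make all these choices by taking the first possibility in a fixed enumeration. They are then Borel and depend only on $j$ and the language of $x$.

Distinct occurrences of $\tau$ in $x$ begin more than $|u|+L$ apart. In each occurrence, replace the first designated copy of $w$ by $F_1^w$ and the other $N$ copies by $F_0^w$. Call the result $e_j(x)$. On the class of $x$, the map $e_j$ is a sliding block code.

The edge $a$ occurs in $e_j(x)$ only inside flags. Consecutive occurrences of $a$ are at most $L$ apart within a flag, and more than $L$ apart between flags. So the first $a$ of each flag is recognized by a rule which does not depend on $x$ or $j$. The return word beginning there gives the index $i$ of the flag. The sequence of indices is $\cdots10^N10^N\cdots$. Hence the language of $e_j(x)$ determines $N$, and with it $j$ and $w$.

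Once $w$ is known, replacing each flag by $w$ is a sliding block code which recovers $x$. So the maps $e_j$ are injective and have disjoint images, and by Lemma \ref{classes} they are tame. Finally, $e_j(x)$ contains $a$ but does not contain $\gamma_0^k$ for large $k$, so it is not doubly transitive.
\end{proof}

\section{Recovering a magic word}

In Theorem \ref{main}, (2) implies (3) because $\Tr(X)$ and $\Tr(Y)$ are dense $G_\delta$ sets. The remaining implication comes from the next lemma.

\begin{lemma}\label{baire}
Let $X,Y$ be Markov shifts and let $G\subset X$ be an invariant comeager Borel set. Let $\phi:G\to Y$ be an equivariant Borel map which sends stable sets into stable sets and unstable sets into unstable sets. Then there are a marked word $W$, an invariant dense $G_\delta$ set $G_0\subset G\cap\Tr(X)$, and a vertex $b'$ of $Y$, with the following property.

To each concatenation $u$ of return words to $W$ there corresponds a loop $\Phi(u)$ at $b'$, of the same length, such that
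\[
\phi(x)_{[i,j)}=\Phi(x_{[i,j)})\qquad\text{whenever $x\in G_0$ and $i<j$ are cuts of $x$.}
\]
Moreover $\Phi(uu')=\Phi(u)\Phi(u')$, and $\Phi$ is injective if $\phi$ is.
\end{lemma}

Substituting return words thus defines a continuous equivariant map $X_W\to Y$ which agrees with $\phi$ on $G_0$. We denote this map by $\Phi$ as well.

\begin{proof}[Proof of Theorem \ref{main}, (3)$\Rightarrow$(1)]
Apply Lemma \ref{baire} to the conjugacy $\phi$ and to its inverse. We obtain maps $\Phi:X_W\to Y$ and $\Psi:Y_{W'}\to X$, and comeager sets $G_0\subset X$ and $G_0'\subset Y$. Since $\phi$ preserves meager sets, there is $x\in G_0$ with $y=\phi x\in G_0'$. Both points are doubly transitive, and $\Phi x=y$ and $\Psi y=x$.

Choose cuts $i<j$ of $x$ such that $y_{[i,j)}$ contains $W'$. Let $U$ be a word of $x$ which covers the occurrences of $W$ at both cuts, and mark it at $i$. Every $U$-cut of a point is then a $W$-cut, and $\Phi(X_U)\subset Y_{W'}$. In the same way, choose a word $V$ of $y$ which covers two occurrences of $W'$, between whose cuts $x$ contains $U$. Then $\Psi(Y_V)\subset X_U$.

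The maps $\Psi\Phi$ on $X_U$ and $\Phi\Psi$ on $Y_V$ are continuous, and each is the identity on a dense orbit. So both are the identity.

Let $Z$ be the Markov shift with one loop for each return word to $U$, and let $\pi:Z\to X$ be the injective one-block code onto $X_U$. The word $U$ is magic for $\pi$. The map $\Phi\pi$ is injective. It is also a one-block code, since an edge of $Z$ knows its return word and its position in that word.

It remains to see that $V$ is magic for $\Phi\pi$. Each $y'\in Y_V$ equals $\Phi(\Psi y')$, with $\Psi y'\in X_U$. This gives (a). Suppose that $\Phi\pi z$ reads $VCV$ from time $0$. Then $C$ determines $\pi z=\Psi\Phi\pi z$ on an interval containing two occurrences of $U$. Their marks are at $I$ and $I+|V|+|C|$, where $I$ depends only on $V$. So $C$ determines the return words between these marks, and hence determines $z$ there. This gives (b).
\end{proof}

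\begin{proof}[Proof of Lemma \ref{baire}]
A Borel map is continuous on a comeager set. So we may choose an invariant dense $G_\delta$ set $G_0\subset G\cap\Tr(X)$ on which $\phi$ is continuous.

Fix a vertex $v$. Let $A^-$ be the space of pasts $(x_n)_{n<0}$ ending at $v$, and $A^+$ the space of futures $(x_n)_{n\ge0}$ starting at $v$. The set
\[
P=\{(p,p',t)\in A^-\times A^-\times A^+ : pt\in G_0,\ p't\in G_0\}
\]
is a dense $G_\delta$. Let $P_N$ be the set of triples in $P$ for which $\phi(pt)$ and $\phi(p't)$ agree on $[N,\infty)$. Each $P_N$ is closed in $P$. These sets cover $P$, because $pt\sim_s p't$. By Baire's theorem, some $P_N$ contains $P\cap(B\times B'\times C)$ for nonempty cylinders $B,B',C$.

By the Kuratowski--Ulam Theorem, for comeager many $t\in C$ there is $p'\in B'$ with $p't\in G_0$. For such $t$, comparison with $p't$ shows that every triple $(p,p'',t)\in P$ with $p,p''\in B$ belongs to $P_N$. These triples are dense in $P\cap(B\times B\times C)$, so $P_N$ contains all of that set.

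After a shift, we have found a word $W_1$ and an integer $c$ with the following property. If two points of $G_0$ agree on $[0,\infty)$ and read $W_1$ from time $0$, then their images agree on $[c,\infty)$. Reversing time, and enlarging $c$ if necessary, we also find a word $W_2$ with the following property. If two points of $G_0$ agree on $(-\infty,0)$ and this common past ends in $W_2$, then their images agree on $(-\infty,-c)$.

Let $W$ be a word which begins with $W_1$ and ends with $W_2$, marked at distance at least $c$ from both ends. Pass to the higher block presentation of $X$ in which the cuts are the visits to a vertex $b$. For two points of $G_0$ which are at $b$ at time $0$, we now have:
\begin{equation}\label{cut}
\begin{gathered}
\text{equal futures give images with equal futures,}\\
\text{equal pasts give images with equal pasts.}
\end{gathered}
\end{equation}

Let $u$ be a loop of length $n$ at $b$, placed on $[0,n)$. For a comeager set of pasts and futures $(p,t,p',t')$, the three points $put$, $put'$ and $p'ut'$ lie in $G_0$. By \eqref{cut}, the images of the first two agree on $(-\infty,n)$, and the images of the last two agree on $[0,\infty)$. So $\phi(put)$ and $\phi(p'ut')$ agree on $[0,n)$. By continuity, $\phi(x)_{[0,n)}$ is constant on the intersection of $G_0$ with the cylinder $[u]$. Call its value $\Phi(u)$.

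Clearly $\Phi(uu')=\Phi(u)\Phi(u')$. In particular any two images can be concatenated, so they are all loops at a single vertex $b'$.

Finally, suppose $u\ne u'$ and $\Phi(u)=\Phi(u')$. Replacing $u$ by $u'$ is a homeomorphism $[u]\to[u']$, so it takes some point of $G_0$ to another point of $G_0$. These two points have the same image under $\phi$.
\end{proof}

\section{The SPR case}

The comparison of return times in the next proof follows Smorodinsky's argument for finitary codes (see \cite{Rudolph}).

\begin{proof}[Proof of Theorem \ref{invariants}]
By Lemma \ref{baire}, after a higher block recoding of $X$, there is a length-preserving injection $\Phi$ from the loops at a vertex $b$ of $X$ to the loops at a vertex $b'$ of $Y$. So
\[
u_n(X,b)\le u_n(Y,b')\qquad\text{for all } n .
\]
The inverse conjugacy gives such an inequality with $X$ and $Y$ exchanged. Hence the entropies and periods agree. If the entropy $\log\lambda$ is finite, the same inequalities show that recurrence and positive recurrence pass from either shift to the other.

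Suppose $X$ is SPR. Then both shifts are positive recurrent. Let $\mu$ and $\nu_0$ be their Parry measures, and let $\nu=\Phi_*\mu$. We claim that $\nu=\nu_0$.

There is $\kappa>0$ such that, for every loop $u$ at $b$,
\[
\nu[\Phi(u)]\ge\mu[u]=\kappa\,\nu_0[\Phi(u)].
\]
Let $E_n$ be the union of the cylinders $[\Phi(u)]$ with $|u|=n$. Since $\Phi$ is injective, $\nu_0(E_n)=c_{b'}u_n(X,b)\lambda^{-n}$. This exceeds some $\eta>0$ for infinitely many $n$.

Both $\nu$ and $\nu_0$ are ergodic. If they differ, then for each $\epsilon>0$ the ergodic theorem gives a set $H$, depending on finitely many nonnegative coordinates, with $\nu(H)<\epsilon$ and $\nu_0(H)>1-\epsilon$. For suitable large $n$ we get
\[
\epsilon>\nu(H\cap E_n)\ge\kappa\,\nu_0(H\cap E_n)\ge\kappa(\eta-\epsilon).
\]
This is false for small $\epsilon$, which proves the claim.

Whenever $x$ is at $b$, the point $\Phi x$ is at $b'$. Therefore
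\[
c_{b'}f_n(Y,b')\lambda^{-n}\le\nu_0\{\text{no visit to $b'$ in }[1,n)\}\le\mu\{\text{no visit to $b$ in }[1,n)\}.
\]
The right side is at most $c_b\sum_{k\ge n}kf_k(X,b)\lambda^{-k}$, which decays exponentially. So $Y$ is SPR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spr}]
The sets $R(X)$ and $R(Y)$ are comeager, so Theorem \ref{invariants} gives necessity. Conversely, SPR shifts of equal entropy and period are almost isomorphic \cite{BBG06}, and Theorem \ref{main} applies.
\end{proof}

\section{The Smale space case}

Let $(\Omega,f)$ be an infinite mixing Smale space, and choose $\delta>0$ so that two orbits which stay within $2\delta$ of each other coincide. We recall the standard properties of a Markov partition into rectangles $\mathcal R_i$ of diameter at most $\delta$ \cite{Bowen70,Bowen75,Ruelle}.

There is a mixing SFT $\Sigma$ on the symbols $i$, with the same entropy $h$ as $\Omega$. There is a continuous equivariant surjection $\pi:\Sigma\to\Omega$ with $f^n\pi x\in\mathcal R_{x_n}$, and its fibers have size at most some constant $k_0$. The union of the boundaries of the rectangles is a closed nowhere dense set $\partial=\partial^s\cup\partial^u$, where $f\partial^s\subset\partial^s$ and $f^{-1}\partial^u\subset\partial^u$. A point whose orbit misses $\partial$ has only one preimage. Hence so does any point which is outside $\partial$ at arbitrarily large positive and negative times.

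Fix a word $W$ whose cylinder is mapped by $\pi$ into $\Omega\setminus\partial$. Take it long enough that some point of $\Sigma$ avoids it. A path $p$, indexed by an interval of $\ZZ$, {\bf follows} $z$ if $f^nz$ is within $\delta$ of $\mathcal R_{p_n}$ for each index $n$. A bi-infinite path which follows $z$ is a preimage of $z$, by the choice of $\delta$.

We also use the following facts about a Borel equivalence relation $E$ with countable classes on a standard Borel space $B$.
\begin{enumerate}
\item[(E1)] Tail equivalence on a one-sided shift (with lags allowed) is hyperfinite, that is, an increasing union of Borel relations with finite classes \cite{DJK}. If $E$ contains a hyperfinite relation and each $E$-class contains finitely many of its classes, then $E$ is hyperfinite \cite{JKL}.
\item[(E2)] If $E$ is hyperfinite, there is a Borel map $\rho:B\to\{0,1\}^\NN$ such that $xEy$ if and only if $\rho(x)$ and $\rho(y)$ eventually agree \cite{DJK}.
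\item[(E3)] If $E$ has no invariant probability measure, there is a Borel injection $B\times\NN\to B$ sending each $(x,n)$ into the class of $x$. This is Nadkarni's theorem; see \cite{BK,DJK}.
\end{enumerate}

Theorem \ref{smale} reduces to three lemmas. Primes refer to a second infinite mixing Smale space.

\begin{lemma}\label{coding}
There is a tame bijection $R(\Omega)\to R(\Sigma)$ which carries $\Tr(\Omega)$ onto $\Tr(\Sigma)$.
\end{lemma}

\begin{lemma}\label{quotient}
Let $\phi$ be a hyperbolic conjugacy between the sets of recurrent points of $\Omega$ and $\Omega'$. The map which it induces on stable sets extends to an equivariant bijection $\phi^s$ from the collection of all stable sets of $\Omega$ to that of $\Omega'$. The graph of $\phi^s$, viewed in $\Omega\times\Omega'$, is Borel. The same holds for unstable sets.
\end{lemma}

The set $N$ of nonrecurrent points of $\Omega$ is weakly wandering, so it has a Borel subset $N_0$ which meets each of its orbits once. For $z,z_1\in N_0$, write $zEz_1$ if $z$ is homoclinic to an iterate of $z_1$. This Borel equivalence relation has countable classes, by expansivity.

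\begin{lemma}\label{compress}
The relation $E$ has no invariant probability measure.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{smale}]
Necessity is clear. Suppose the periodic point counts agree. Their growth rate is the entropy, so $\Sigma$ and $\Sigma'$ have equal entropy and are almost isomorphic. Lemma \ref{coding} and Theorem \ref{main} give a hyperbolic conjugacy $\phi:R(\Omega)\to R(\Omega')$ which carries $\Tr(\Omega)$ onto $\Tr(\Omega')$.

Extend $\phi$ by an equivariant bijection of the periodic points. It remains hyperbolic, since a periodic point is asymptotic to no other recurrent point. Let $\phi^s$ and $\phi^u$ be given by Lemma \ref{quotient}.

Since $\Sigma$ is mixing, every stable set meets every unstable set. So the pair $(\phi^s,\phi^u)$ defines an equivariant bijection between the homoclinic classes of $\Omega$ and those of $\Omega'$.

If a homoclinic class is transitive in both time directions, it lies in $\Tr(\Omega)$. Any other homoclinic class meets $N$. Indeed, lift one of its points to $\Sigma$, and insert a word whose cylinder is mapped outside a proper limit set of that point. The modified point projects to a nonrecurrent point of the same homoclinic class. As $\phi$ carries $\Tr(\Omega)$ onto $\Tr(\Omega')$, our bijection matches the homoclinic classes meeting $N$ with those meeting $N'$. It therefore induces a bijection between $E$-classes and $E'$-classes, with Borel graph.

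By the Lusin--Novikov Theorem, this bijection lifts to a countable-to-one Borel map $N_0\to N_0'$, and then to a Borel injection $N_0\to N_0'\times\NN$. By Lemma \ref{compress} and (E3), it lifts to a Borel injection $N_0\to N_0'$. Its inverse lifts in the same way. The Cantor--Bernstein argument gives a Borel bijection $\theta:N_0\to N_0'$ which lifts it.

For $z\in N_0$, let $\phi(z)$ be the first iterate of $\theta(z)$, in a fixed enumeration of $\ZZ$, which lies in the homoclinic class matched with that of $z$. Extend equivariantly to a Borel bijection $N\to N'$. Now $\phi:\Omega\to\Omega'$ is a Borel conjugacy which induces the bijections $\phi^s$ and $\phi^u$. So it is hyperbolic.
\end{proof}

We turn to the lemmas. The first proof uses the familiar device of minimizing the number of symbols in a fiber (compare \cite{Buzzi}), and a marker code in the style of Krieger \cite{Krieger}.

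\begin{proof}[Proof of Lemma \ref{coding}]
Put $S(z)_n=\{x_n:\pi x=z\}$. This defines an equivariant Borel map $S$ into the full shift on sets of symbols. Splicing a finite path between two preimages of $z$ gives the following.
\begin{quote}
$(*)$ If $p$ follows $z$ on $[m,n]$, with $p_m\in S(z)_m$ and $p_n\in S(z)_n$, then $p$ is part of a preimage of $z$.
\end{quote}

{\it The map $S$ is tame on $R(\Omega)$.} Let $s$ lie in the closure of $S(\Omega)$. The rectangles named in each $s_n$ have a common point, and by compactness there is a path $p$ with $p_n\in s_n$ for all $n$. The point $d(s)=\pi p$ does not depend on the choice of $p$. The map $d$ has closed graph, so it is uniformly continuous and preserves $\sim_s$ and $\sim_u$. Also $d\circ S$ is the identity.

Fix a class, and choose $z_0$ in it minimizing $|S(z_0)_0|$. The images of cylinders are compact, so $S(z)_0\subset S(z_0)_0$ for all $z$ in an open neighborhood $O$ of $z_0$. For points of the class in $O$, equality holds.

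Suppose that $z,z_1$ are in the class, that both visit $O$ at times $m<n$, and that their orbits are $\delta$-close on $[m,n]$. Then $(*)$ shows that $S(z)$ and $S(z_1)$ agree on $[m,n]$. Every point of the class comes arbitrarily close to $z_0$ at arbitrarily large positive and negative times. So $S$ is continuous on the class, and preserves $\sim_s$ and $\sim_u$ there. Now apply Lemma \ref{classes}.

{\it The boundary has smaller entropy.} Let $D$ be the set of points of $R(\Omega)$ whose orbit is not contained in $\partial$. These points have unique preimages, so $S$ is a tame embedding of $D$ into $R(\Sigma)$. Its image contains $R_W(\Sigma)$, and it carries $\Tr(\Omega)$ onto $\Tr(\Sigma)$.

Let $z\in R(\Omega)\setminus D$ and let $x$ be a preimage of $z$. Then $x$ avoids $W$. By $(*)$, the word $S(z)_{[0,n]}$ is determined by $x_{[0,n]}$, $S(z)_0$ and $S(z)_n$: it lists the symbols on the paths from $S(z)_0$ to $S(z)_n$ whose rectangles meet the corresponding rectangles of $x$. So the closure $\Lambda$ of $S(R(\Omega)\setminus D)$ is a subshift of entropy less than $h$.

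{\it Embedding $R(\Lambda)$.} Choose a proper mixing sub-SFT of $\Sigma$ with entropy greater than that of $\Lambda$ (see \cite[Lemma 26.17]{DGS}). Pass to a presentation of $\Sigma$ in which it is a subgraph, and let $a$ be an edge outside that subgraph. Fix a return word $\gamma$ to $a$. There is $n_0>|\gamma|$ such that, for each $n\ge n_0$, we can fix an injection from the words of $\Lambda$ of length $n$ to the return words to $a$ of length $n$.

For $s\in R(\Lambda)$, let $\tau$ be the first word of $s$, in a fixed enumeration, with no period less than $n_0$. Cut $s$ at the beginnings of the occurrences of $\tau$, and code each block by the fixed injections. Decoding is done by cutting at the occurrences of $a$, and does not depend on $\tau$. On each class, coding and decoding are continuous and preserve $\sim_s$ and $\sim_u$. By Lemma \ref{classes} this is a tame embedding of $R(\Lambda)$ into $R(\Sigma)$. Its image avoids the word $\gamma a$.

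By Theorem \ref{absorb}, $D$ embeds tamely in $R_{\gamma a}(\Sigma)$. Together with the embedding just constructed, this embeds $R(\Omega)$ tamely in $R(\Sigma)$. Conversely, $R(\Sigma)$ embeds tamely in $R_W(\Sigma)$, and hence in $D$. Both embeddings match the doubly transitive classes. The Cantor--Bernstein argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quotient}]
A point $x$ of the one-sided shift $\Sigma^+$ determines a stable set $[x]$ of $\Omega$, and every stable set arises in this way. Write $xFy$ if $[x]=f^k[y]$ for some $k\in\ZZ$. This is a Borel equivalence relation containing tail equivalence.

Suppose $[x]=[y]$. Then $x$ and $y$ either eventually agree or eventually disagree at every coordinate. Otherwise, splicing late segments of $y$ into $x$ would give infinitely many preimages of one point. It follows that each $F$-class contains finitely many tail classes. So $F$ has countable classes, and it is hyperfinite by (E1).

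{\it A reservoir of stable sets.} Choose a finite set $\cS$ of return words to $W$ whose lengths have g.c.d.\ $1$, and one more return word $\gamma\notin\cS$. Let $K\subset\Sigma$ be the compact set of concatenations of words from $\cS\cup\{\gamma\}$. The map $\pi$ is injective on $K$.

Consider the points $y\in K$ whose future has infinitely many maximal runs of $\gamma$, with eventually strictly increasing lengths. Let $Q$ be the collection of the stable sets of the points $\pi y$. It is invariant, and it is Borel when viewed in $\Sigma^+$. No member of $Q$ contains a recurrent point. Such a point would lie in $\omega(\pi y)\subset\pi K$, and its run lengths would recur. Define $Q'$ in the same way from $\cS',\gamma',K'$.

{\it Every invariant Borel collection of stable sets without periodic points embeds equivariantly in $Q'$.} Restrict $F$ to the corresponding subset of $\Sigma^+$. By expansivity, $f$ acts freely on these stable sets. So for $xFy$ there is a unique integer $k(x,y)$ with $[x]=f^{k(x,y)}[y]$. Write $F$ as an increasing union of Borel relations $F_n$ with finite classes, and take $\rho$ from (E2).

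We define integers $0=t_0(x)<t_1(x)<\cdots$ inductively. Let $r_n(x)$ be the least point of the $F_n$-class of $x$, in the lexicographic order, and put
\[
t_n(x)=L_n(x)-k(x,r_n(x)).
\]
Here $L_n$ is constant on each $F_n$-class. It is the least integer for which $t_n-t_{n-1}\ge C_n$ throughout that finite class, where $C_n$ is a large constant. Then
\[
t_n(x)=t_n(y)-k(x,y)\qquad\text{whenever } xF_ny .
\]

Define $e(x)\in K'$ by writing a run of $2n+\rho(x)_n$ copies of $\gamma'$ starting at $t_n(x)$, for each $n\ge1$. Fill each gap by a nonempty concatenation of words from $\cS'$ which depends only on the length of the gap. This is possible if the $C_n$ are large enough. Fill the past with a fixed word of $\cS'$.

If $[x]=f^k[y]$, then $e(x)\sim_s\sigma^ke(y)$, where $\sigma$ is the shift. Conversely, suppose $e(x)\sim_s\sigma^ke(y)$. The run lengths show that $\rho(x)$ and $\rho(y)$ eventually agree, so $xFy$. The positions of the runs then show that $k=k(x,y)$. Hence $[x]\mapsto[\pi'e(x)]$ is the required embedding.

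{\it The extension.} Let $H_0$ be the analytic set of pairs $(x,x')$ such that $[x]$ contains a recurrent point $z$ with $\phi z\in[x']$. The set $H=H_0$ has the following property. For all $(x,x'),(y,y')\in H$ and $k\in\ZZ$,
\[
[x]=f^k[y]\iff[x']=f'^k[y'],\qquad [x]\notin Q,\qquad [x']\notin Q'.
\]
By the First Reflection Theorem \cite[35.10]{Kechris}, some Borel set $H\supset H_0$ has the same property. It has countable sections. So it defines an equivariant bijection between invariant Borel collections of stable sets, extending the map induced by $\phi$.

The complements of these two collections contain $Q$ and $Q'$ respectively, and their members contain no periodic points. By the previous step, each complement embeds in the other. The Cantor--Bernstein argument now gives a bijection between the complements. All the sets involved in it are Borel by the Lusin--Novikov Theorem, since the relations on $\Sigma^+$ have countable classes. Unstable sets are treated by reversing time.
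\end{proof}

\begin{proof}[Proof of Lemma \ref{compress}]
Suppose $m$ is an $E$-invariant probability measure on $N_0$. Define a measure on $\pi^{-1}N$ by
\[
M(B)=\int\sum_{n\in\ZZ}\big|B\cap\pi^{-1}(f^nz)\big|\,dm(z).
\]
It is nonzero and shift invariant. It is also preserved by replacing one word by another of the same length, as long as the points involved stay in $\pi^{-1}N$. A Borel set which meets each shift orbit at most once has measure at most $k_0$.

Each point of $N$ has a limit set different from $\Omega$. After reversing time if necessary, we can find a word $V$ and a set $B\subset\pi^{-1}N$ of positive measure such that, for all $x\in B$, the set $\pi[V]$ is disjoint from $\alpha(\pi x)$. Then $V$ occurs only finitely often in the past of $x$. Shrinking and shifting $B$, we may assume that $V$ does not occur in $x_{(-\infty,0]}$. Any point which is homoclinic to some $x\in B$ and contains $V$ lies in $\pi^{-1}N$.

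There is $h_1<h$ such that, for large $n$, at most $e^{h_1n}$ words on $[-n,0]$ avoid $V$. So one of these words, $w$, is read by a subset of $B$ of measure at least $e^{-h_1n}M(B)$. For a constant $c>0$, there are at least $ce^{hn}$ words of the same length as $w$, with the same first and last symbols, which contain $V$. Replacing $w$ by these words gives disjoint sets of total measure at least
\[
c\,e^{(h-h_1)n}M(B).
\]
In each resulting point, the first occurrence of $V$ begins in $[-n-|V|,0]$. So the total measure is at most $k_0(n+|V|+1)$. This is a contradiction for large $n$.
\end{proof}

To conclude, we note what remains when the periodic data are ignored. Let $\Omega^\circ$ be the complement in $\Omega$ of the stable and unstable sets of the periodic points.

\begin{theorem}
For infinite mixing Smale spaces $\Omega$ and $\Omega'$, the systems $\Omega^\circ$ and $\Omega'^\circ$ are hyperbolically conjugate if and only if the entropies are equal.
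\end{theorem}

\begin{proof}
Every nonatomic ergodic measure is carried by $\Omega^\circ$, so the variational principle gives necessity. For sufficiency, repeat the proofs of Lemma \ref{quotient} and Theorem \ref{smale}, omitting the stable and unstable sets of the periodic points. Equality of the periodic point counts was used only to obtain equal entropy and to match those sets.
\end{proof}

\end{document}
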